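\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\bk{\bm{k}}
\newcommand\OO{\mathrm{O}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\title[The Arkhipov--Chubarikov--Karatsuba singular series]{The exponent of convergence of the\\ Arkhipov--Chubarikov--Karatsuba singular series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponent of convergence of the singular series in the multidimensional Tarry problem of Arkhipov, Chubarikov, and Karatsuba. For polynomials in $d\geqslant 2$ variables, of degree at most $k_i$ in the $i$th variable and with $k=\max k_i\geqslant 2$, the exponent equals $2+\frac k2\prod_i(k_i+1)$. This is roughly half of the classical upper bound, and it extends a 1952 theorem of Hua to every dimension. The proof rests on a sharp integrability theorem for $p$-adic oscillatory integrals, obtained by slicing the phase along coordinate hyperplanes.
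\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mean values of complete sums}
The arithmetic factor in an asymptotic formula produced by the circle method is a series of complete exponential sums. Its range of convergence tells us how many variables are needed before the underlying congruences have the expected number of solutions to all moduli at once. To find this range exactly, one has to know both how large a complete sum can be and how often it is that large.

We study this question for the systems at the center of the theory of multiple trigonometric sums of Arkhipov, Chubarikov, and Karatsuba~\cite{ACK04}. Let $\bk=(k_1,\dots,k_d)$ be a tuple of positive integers. For a ring $R$, let $V_{\bk}(R)$ be the module of polynomials in $R[x_1,\dots,x_d]$ of degree at most $k_i$ in $x_i$ for every $i$, and let $V_{\bk}^0(R)$ consist of those with no constant term. Put
\begin{equation}
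\label{S-def}
S(f;q)=\frac1{q^d}\sum_{x\in(\Z/q\Z)^d}e\Big(\frac{f(x)}q\Big),\qquad
A_{\sigma}(q)=\sum_{\substack{f\in V^0_{\bk}(\Z/q\Z)\\ f\text{ primitive}}}|S(f;q)|^{\sigma},
\end{equation}
where $f$ is primitive if its coefficients and $q$ have no common prime factor. The \emph{singular series of the multidimensional Tarry problem} is
\begin{equation}
\label{series-def}
\mathfrak{S}_{\bk}(\sigma)=\sum_{q=1}^{\infty}A_{\sigma}(q).
\end{equation}
For large $s$, the value $\mathfrak{S}_{\bk}(2s)$ is the arithmetic factor in the asymptotic count of integer solutions of
\begin{equation}
\label{system}
x_1^{\alpha}+\dots+x_s^{\alpha}=y_1^{\alpha}+\dots+y_s^{\alpha}\qquad(0\leqslant\alpha_i\leqslant k_i,\ \alpha\neq 0),
\end{equation}
in which each $x_j$ and $y_j$ is a vector with $d$ coordinates. Guo and Zorin-Kranich~\cite{GZK20} proved essentially optimal upper bounds for this count.

In one variable, the convergence problem was solved by Hua~\cite{Hua52}, who showed for $k\geqslant 3$ that
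\begin{equation}
\label{hua}
\mathfrak{S}_{(k)}(\sigma)<\infty\quad\text{if and only if}\quad\sigma>\tfrac12k(k+1)+2.
\end{equation}
The exponent of convergence of the accompanying singular integral is $\frac12k(k+1)+1$, by a theorem of Arkhipov, Karatsuba, and Chubarikov~\cite{AKC79}.

\subsection{Several variables and degenerate phases}
For $d\geqslant 2$, write $k=\max_ik_i$. Chubarikov's estimate $S(f;q)\ll q^{-1/k+\epsilon}$ for primitive $f$~\cite{Chu76} shows that
\begin{equation}
\label{old-range}
\mathfrak{S}_{\bk}(\sigma)<\infty\quad\text{for}\quad\sigma>k(k_1+1)\cdots(k_d+1);
\end{equation}
see \cite[Chapter 2]{ACK04}. The exponent $1/k$ is best possible for individual sums, but \eqref{old-range} treats every polynomial as though it were extremal. To our knowledge, \eqref{old-range} has remained the best general result. Arkhipova and Chubarikov returned to multidimensional singular series in \cite{AC18,AC19}, and the second of these papers gives lower bounds for the exponent of convergence when $\bk=(2,2)$.

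More attention has gone to the singular integral; see, for instance, Ikromov~\cite{Ikr97} and Chakhkiev~\cite{Cha03}. Basu, Guo, Zhang, and Zorin-Kranich~\cite{BGZZ} found its exact exponent for polynomials in two variables of bounded total degree.

Two difficulties stand in the way of extending \eqref{hua}. First, the size of $S(f;p^m)$ is governed by the degenerate critical points of $f$. In one variable these can be sorted by multiplicity, but in several variables they may fill out curved and singular subvarieties. Second, \eqref{series-def} is an Euler product, and the convergence of each factor is not enough. We need estimates that lose no power of $p$ at all.

\subsection{The weight of a box and the main result}
The answer is expressed through the following quantities.

\begin{definition}
\label{weight-def}
For $\bk=(k_1,\dots,k_d)$ with $k=\max_ik_i$, let
\[ M=M(\bk)=\prod_{i=1}^d(k_i+1),\qquad N=M-1,\qquad K=K(\bk)=\tfrac12kM. \]
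\end{definition}

Thus $N$ is the number of equations in \eqref{system}. The integer $K$ is the sum, over all monomials in $V_{\bk}$, of the exponent of one variable of maximal degree.

\begin{theorem}
\label{main-theorem}
Let $d\geqslant 2$ and $k\geqslant 2$. The singular series $\mathfrak{S}_{\bk}(\sigma)$ converges if and only if
\[ \sigma>K+2=2+\frac k2\prod_{i=1}^d(k_i+1). \]
\end{theorem}

For $\bk=(2,2)$ the exponent is $11$, whereas \eqref{old-range} requires $\sigma>18$. For $\bk=(3,3,3)$ the two numbers are $98$ and $192$. Theorem~\ref{main-theorem} and its proof also give the exact number of variables needed for the congruences attached to \eqref{system}.

\begin{corollary}
\label{main-corollary}
Let $d\geqslant 2$ and $k\geqslant 2$, and let $J_s(q)$ be the number of solutions of \eqref{system} over $\Z/q\Z$.
\begin{enumerate}
\item The bound $J_s(q)\ll q^{2sd-N}$ holds for all $q$ if and only if $2s>K+2$.
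\item The bound $J_s(q)\ll_{\epsilon}q^{2sd-N+\epsilon}$ holds for all $q$ and all $\epsilon>0$ if and only if $2s\geqslant K+1$.
\end{enumerate}
\end{corollary}

\begin{remark}
The individual Euler factors have a smaller exponent of convergence. By Proposition~\ref{local-prop}, each of them converges for $\sigma>K+1$, and by Example~\ref{slab-example} this is optimal for $p\nmid k$. Both thresholds come from phases that are constant on a slab $x_1\equiv\theta\pmod{p^j}$, as in Hua's example in one variable.
\end{remark}

\begin{remark}
The multilinear case $\bk=(1,\dots,1)$ is not covered by Theorem~\ref{main-theorem}, and we leave it open. Multilinear phases do occur at the bottom of our induction, but there the non-optimal bound of Lemma~\ref{multilinear-lemma} is enough.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{prelim-section} records pointwise bounds for $S(f;p^m)$ and introduces a class of $p$-adic integrals with an arbitrary bounded amplitude and an extra dilation variable. These two features make the class stable under restricting a phase to a hyperplane and dividing the remainder by the equation of that hyperplane. Section~\ref{slicing-section} uses this stability to prove the sharp estimate at a fixed prime. Section~\ref{uniformity-section} removes the dependence on $p$ for one even moment. Section~\ref{proof-section} deduces Theorem~\ref{main-theorem} and Corollary~\ref{main-corollary}, and closes with the example that shows they are sharp.

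\subsection{Notation}
We put $e(z)=e^{2\pi iz}$. Constants implied by $\ll$ and $\OO(\cdot)$ may always depend on $\bk$ and on the exponents under discussion. In \S\S\ref{level-sec}--\ref{class-sec} and section~\ref{slicing-section} they may also depend on $p$; elsewhere they do not, unless a subscript says so. We write $\psi$ for the additive character of $\Q_p$ with kernel $\Z_p$ and $\psi(a/p^m)=e(a/p^m)$ for $a\in\Z$. Haar measures give volume $1$ to $\Z_p^d$, $V_{\bk}(\Z_p)$, and $V^0_{\bk}(\Z_p)$. The indicator function of a set $U$ is $\bm{1}_U$.

\section{Preliminaries and first reductions}
\label{prelim-section}

\subsection{Local factors}
By the Chinese remainder theorem, $A_{\sigma}$ is multiplicative. Hence $\mathfrak{S}_{\bk}(\sigma)$ converges if and only if
\begin{equation}
\label{euler}
\sum_p\sum_{m\geqslant 1}A_{\sigma}(p^m)<\infty.
\end{equation}
For $f\in V_{\bk}(\Q_p)$, let $I(f)=\int_{\Z_p^d}\psi(f(x))\,dx$. Since $S(f;p^m)=I(p^{-m}f)$, we have
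\begin{equation}
\label{local-integral}
\sum_{m\geqslant 0}A_{\sigma}(p^m)=\int_{V^0_{\bk}(\Q_p)}|I(f)|^{\sigma}\,df.
\end{equation}
For even exponents, orthogonality of characters gives
\begin{equation}
\label{orthogonality}
J_s(q)=q^{2sd-N}\sum_{q'\mid q}A_{2s}(q').
\end{equation}

\subsection{Pointwise bounds}
We need three estimates for individual sums.

\begin{lemma}
\label{pointwise-lemma}
Let $m\geqslant 1$, and let $f\in V_{\bk}^0(\Z/p^m\Z)$ be primitive. Then:
\begin{enumerate}
\item\label{pw1} $S(f;p^m)\ll m^{d-1}p^{-m/k}$;
\item\label{pw2} $S(f;p)\ll p^{-1/2}$ if $m=1$;
\item\label{pw3} $S(f;p^m)\ll p^{-1}$ if $m\geqslant 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \eqref{pw1} is Chubarikov's theorem \cite{Chu76}; see also \cite[Chapter 2]{ACK04}. For the other two we may assume $p>k$. Then some derivative $\partial f/\partial x_l$ is a nonzero polynomial modulo $p$.

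For \eqref{pw2}, it follows that $f$ is nonconstant on all but a proportion $\OO(1/p)$ of the lines parallel to the $l$th axis, and Weil's bound applies on these lines. For \eqref{pw3}, replace $x$ by $x+p^{m-1}y$ and average over $y$. This restricts the sum to points with $\nabla f(x)\equiv 0\pmod p$, which form a proportion $\OO(1/p)$ of all points.
\end{proof}

\subsection{Volumes of level sets}
\label{level-sec}
From here to the end of section~\ref{slicing-section}, the prime $p$ is fixed. Let
\[ \nu(f,c)=\vol\{x\in\Z_p^d:f(x)\in c+\Z_p\}\qquad(f\in V^0_{\bk}(\Q_p),\ c\in\Q_p). \]
The next lemma is a $p$-adic counterpart of the piecewise monotonicity that underlies the stationary set method of \cite{BGZZ}.

\begin{lemma}
\label{level-lemma}
There is a constant $C=C(p,\bk)$ such that, for every $f\in V_{\bk}^0(\Q_p)$, the function $c\mapsto\nu(f,c)$ is constant on all but at most $C$ cosets of $p^{-1}\Z_p$.
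\end{lemma}

\begin{proof}
We use two theorems of Denef~\cite{Den85,Den86}, in the form given by Cluckers~\cite{Clu04}. The function $\nu$ is a parametric integral of the indicator function of a semialgebraic set. By \cite[Theorem 4.2]{Clu04}, it is a polynomial in the absolute values and valuations of finitely many subanalytic functions $h_j(f,c)$.

By the cell decomposition theorem \cite[\S2]{Clu04}, the space of pairs $(f,c)$ is a finite disjoint union of sets of the form
\[ \{(f,c):f\in D,\ |\alpha(f)|\mathrel{\square_1}|c-\gamma(f)|\mathrel{\square_2}|\beta(f)|,\ c-\gamma(f)\in\mu\,\Q_p^{\times n}\}, \]
on each of which every $|h_j(f,c)|$ depends only on $f$ and $|c-\gamma(f)|$. Here $\mu\in\Q_p$, $n\geqslant 1$, and each $\square_i$ is either $<$ or no condition.

Choose $L\geqslant 1$ such that $1+p^L\Z_p\subseteq\Q_p^{\times n}$ for all the $n$ that occur. Suppose that $|c-\gamma(f)|>p^L$ for each of the finitely many centers $\gamma$, and let $c'\in c+p^{-1}\Z_p$. Then $(c'-\gamma(f))/(c-\gamma(f))\in 1+p^L\Z_p$. So $(f,c')$ and $(f,c)$ lie in the same piece and at the same distance from its center, whence $\nu(f,c')=\nu(f,c)$. The remaining $c$ lie in boundedly many cosets of $p^{-1}\Z_p$.
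\end{proof}

\subsection{A class of oscillatory integrals}
\label{class-sec}
For the purposes of induction, we now allow $\bk$ to have zero entries. We also allow the empty tuple, for which $d=0$, $M=1$, and $V_{\bk}(R)=R$.

\begin{definition}
\label{admissible-def}
An \emph{amplitude} is a measurable function $\varphi:\Z_p^{\times}\times\Z_p^d\to\mathbb{C}$ with $|\varphi|\leqslant 1$. For $f\in V_{\bk}(\Q_p)$, let
\[ T_{\varphi}(f)=\int_{\Z_p^{\times}}\int_{\Z_p^d}\varphi(t,x)\psi(tf(x))\,dx\,dt. \]
A real number $r\geqslant 1$ is \emph{admissible} for $\bk$ if
\[ \sup_{\varphi}\int_{V_{\bk}(\Q_p)}|T_{\varphi}(f)|^r\,df<\infty. \]
We write $\rho(\bk)$ for the infimum of the admissible exponents.
\end{definition}

The integral here runs over the constant term of $f$ as well. Since $|T_{\varphi}|\leqslant 1$, every $r>\rho(\bk)$ is admissible. If $\bk'$ is obtained from $\bk$ by deleting a zero entry, then $\rho(\bk)\leqslant\rho(\bk')$, by H\"older's inequality in the variable that does not occur in the phase.

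The variable $t$ allows us to absorb multipliers of the phase.

\begin{lemma}
\label{multiplier-lemma}
Let $r$ be admissible for $\bk$, let $\varphi$ be an amplitude, and let $v\in\Z_{\geqslant 0}$. Let $f_0,w:\Z_p^d\to\Q_p$ be continuous, with $|w(x)|=p^{-v}$ whenever $\varphi(t,x)\neq 0$. Then, uniformly in $\varphi$, $f_0$, and $w$,
\[ \int_{V_{\bk}(\Q_p)}\Big|\int_{\Z_p^{\times}}\int_{\Z_p^d}\varphi(t,x)\psi\big(tf_0(x)+tw(x)g(x)\big)\,dx\,dt\Big|^r\,dg\ll p^{vM}. \]
\end{lemma}

\begin{proof}
Absorb $\psi(tf_0(x))$ into the amplitude. For each relevant $x$, the substitution $t\mapsto tp^v/w(x)$ preserves $\Z_p^{\times}$ and its measure. It turns the inner double integral into $T_{\varphi'}(p^vg)$ for an amplitude $\varphi'$ independent of $g$. Now rescale $g$.
\end{proof}

By Lemma~\ref{level-lemma}, introducing $t$ costs nothing in the exponent.

\begin{lemma}
\label{dilation-lemma}
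If $\sigma>\rho(\bk)$, then $\sum_{m\geqslant 0}A_{\sigma}(p^m)<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi(t,x)$ be the indicator function of $t\in 1+p\Z_p$. Integrating over $t$ first, we obtain
\[ p\,\psi(c)T_{\varphi}(f-c)=\int_{f(x)\in c+p^{-1}\Z_p}\psi(f(x))\,dx=\sum_{c'\in(c+p^{-1}\Z_p)/\Z_p}\psi(c')\nu(f,c'). \]
This quantity depends only on the coset $c+p^{-1}\Z_p$, and its sum over all cosets is $I(f)$. It vanishes when $\nu(f,\cdot)$ is constant on the coset. Lemma~\ref{level-lemma} therefore gives
\[ |I(f)|^{\sigma}\ll\max_c|T_{\varphi}(f-c)|^{\sigma}\leqslant\int_{\Q_p}|T_{\varphi}(f-c)|^{\sigma}\,dc. \]
Integrate over $f\in V_{\bk}^0(\Q_p)$ and use \eqref{local-integral}.
\end{proof}

\section{The slicing argument}
\label{slicing-section}

The aim of this section is the bound $\rho(\bk)\leqslant K+1$ for $k\geqslant 2$. Integrals concentrated near a few coordinate hyperplanes are treated by rescaling, which accounts for the exponent $K+1$. The others are large on several well-separated regions, and we use a different region to control each piece of the phase.

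\subsection{Reduction to separated cells}
Let $d\geqslant 1$ and $h=p^L$ with $L\geqslant 1$. A \emph{cell} is a coset of $h\Z_p^d$ in $\Z_p^d$. A family of cells is \emph{separated} if, for each $l$, the $l$th coordinates of its members are pairwise distinct modulo $h$. When $\varphi$ is understood, we write $T_U=T_{\varphi\bm{1}_U}$ for $U\subseteq\Z_p^d$.

Let $\rho^{\ast}(\bk)$ be the infimum of the $r\geqslant 1$ such that
\[ \sup_{\varphi}\int_{V_{\bk}(\Q_p)}\min_{1\leqslant i\leqslant d+1}|T_{U_i}(f)|^r\,df<\infty \]
for every $h$ and every separated family $U_1,\dots,U_{d+1}$. The following lemma is an instance of the broad--narrow method of Bourgain and Guth~\cite{BG11}.

\begin{lemma}
\label{broad-lemma}
For $d\geqslant 1$, we have $\rho(\bk)\leqslant\max(\rho^{\ast}(\bk),K+1)$.
\end{lemma}

\begin{proof}
By a \emph{box} we mean a set $P=\{x\in\Z_p^d:x_l\equiv a_l\bmod h\ (l\in J)\}$, where $J\subseteq\{1,\dots,d\}$ is nonempty. Cells are boxes. We claim that, for all $f$ and $\varphi$,
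\begin{equation}
\label{dichotomy}
|T_{\varphi}(f)|\leqslant h^{2d}\max_{\substack{U_1,\dots,U_{d+1}\\\text{separated}}}\min_i|T_{U_i}(f)|+2^{d^2+1}\max_P|T_P(f)|.
\end{equation}
Let $\mu$ be the maximum of $|T_U(f)|$ over all cells, and call $U$ large if $|T_U(f)|\geqslant h^{-d}\mu$. If there are $d+1$ separated large cells, then \eqref{dichotomy} follows from $|T_{\varphi}(f)|\leqslant h^d\mu$.

Otherwise, a maximal separated family of large cells has at most $d$ members. Every large cell shares a coordinate modulo $h$ with one of them, and so lies in a union of at most $d^2$ boxes with $|J|=1$. By inclusion--exclusion, this union contributes at most $2^{d^2}\max_P|T_P(f)|$. The cells outside it contribute at most $\mu$ in total. This proves \eqref{dichotomy}.

Now fix $r>\max(\rho^{\ast}(\bk),K+1)$. For $n\geqslant 0$, let $\Omega_n=p^{-n}V_{\bk}(\Z_p)$ and
\[ Y_n=\sup_{\varphi}\int_{\Omega_n}|T_{\varphi}(f)|^r\,df, \]
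which is finite. Given a box $P$, let $\lambda:\Z_p^d\to P$ replace $x_l$ by $a_l+hx_l$ for $l\in J$. Then $T_P(f)=h^{-|J|}T_{\varphi'}(f\circ\lambda)$ for an amplitude $\varphi'$. The map $f\mapsto f\circ\lambda$ sends $\Omega_n$ into itself. It is triangular in the monomial basis, with determinant $\prod_{l\in J}h^{k_lM/2}$. Hence
\[ \int_{\Omega_n}|T_P(f)|^r\,df\leqslant h^{|J|(K-r)}Y_n. \]
There are $h^{|J|}$ boxes for each $J$. Raising \eqref{dichotomy} to the power $r$, bounding the maxima by sums, and integrating, we arrive at
\[ Y_n\leqslant C_1(h)+C_2h^{K+1-r}Y_n, \]
where neither constant depends on $n$, and $C_2$ depends only on $d$ and $r$. Choose $h$ so large that $C_2h^{K+1-r}\leqslant\frac12$. Then $Y_n\leqslant 2C_1(h)$ for all $n$, so $r$ is admissible.
\end{proof}

\subsection{Slicing the phase}
We split a polynomial into its restriction to a hyperplane and a residual part divisible by the equation of that hyperplane, as in Hirschowitz's Horace method for interpolation problems~\cite{Hir85}. For $\bk$ with positive entries and $1\leqslant i\leqslant d$, put
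\begin{align*}
\bk^{(i)}&=(k_1-1,\dots,k_{i-1}-1,k_i-1,k_{i+1},\dots,k_d),\\
\bk^{[i]}&=(k_1-1,\dots,k_{i-1}-1,k_{i+1},\dots,k_d).
\end{align*}
We view elements of $V_{\bk^{[i]}}$ as polynomials in the variables other than $x_i$.

\begin{lemma}
\label{slicing-lemma}
For $1\leqslant j\leqslant d$, we have
\begin{equation}
\label{dimension-count}
M(\bk)=M(\bk^{[1]})+\dots+M(\bk^{[j]})+M(\bk^{(j)})
\end{equation}
and
\begin{equation}
\label{slicing-bound}
\rho^{\ast}(\bk)\leqslant\rho(\bk^{[1]})+\dots+\rho(\bk^{[j]})+\rho(\bk^{(j)}).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in\Z_p^j$, let $w_i(x)=\prod_{l\leqslant i}(x_l-\theta_l)$, with $w_0=1$. Successive division by $x_1-\theta_1,\dots,x_j-\theta_j$ writes each $f\in V_{\bk}(\Q_p)$ uniquely as
\begin{equation}
\label{division}
f=w_0g_1+w_1g_2+\dots+w_jg_{j+1},\qquad g_i\in V_{\bk^{[i]}}\ (i\leqslant j),\quad g_{j+1}\in V_{\bk^{(j)}}.
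\end{equation}
The map $f\mapsto(g_1,\dots,g_{j+1})$ is an isomorphism over $\Z_p$. This proves \eqref{dimension-count} and shows that $df=dg_1\cdots dg_{j+1}$.

Let $r_1,\dots,r_j$ be admissible for $\bk^{[1]},\dots,\bk^{[j]}$, and let $r_{j+1}$ be admissible for $\bk^{(j)}$. To prove \eqref{slicing-bound}, it suffices to show that, for separated cells $U_1,\dots,U_{j+1}$,
\begin{equation}
\label{product-bound}
\int_{V_{\bk}(\Q_p)}\prod_{i=1}^{j+1}|T_{U_i}(f)|^{r_i}\,df\ll_h1.
\end{equation}
For $i\leqslant j$, let $B_i\subseteq\Z_p$ be the projection of $U_i$ to the $i$th coordinate. For $\theta_i\in B_i$, let $T_i(f,\theta_i)$ be the integral defining $T_{U_i}(f)$ with the variable $x_i$ frozen at $\theta_i$. By H\"older's inequality,
\[ |T_{U_i}(f)|^{r_i}\leqslant\int_{B_i}|T_i(f,\theta_i)|^{r_i}\,d\theta_i. \]
So the left-hand side of \eqref{product-bound} is at most the supremum, over $\theta\in B_1\times\dots\times B_j$, of
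\begin{equation}
\label{frozen}
\int|T_{U_{j+1}}(f)|^{r_{j+1}}\prod_{i=1}^j|T_i(f,\theta_i)|^{r_i}\,dg_{j+1}\cdots dg_1,
\end{equation}
with $f$ given by \eqref{division}.

The polynomials $w_i,\dots,w_j$ vanish when $x_i=\theta_i$. Therefore $T_i(f,\theta_i)$ depends only on $g_1,\dots,g_i$. Moreover, for $l<i\leqslant j+1$ and $x\in U_i$, separation gives $x_l\not\equiv\theta_l\pmod h$. It follows that $|w_{i-1}|$ is constant on $U_i$ and at least $h^{-d}$ there.

We integrate \eqref{frozen} in the order $g_{j+1},g_j,\dots,g_1$. When we reach $g_i$, exactly one of the remaining factors depends on it. The phase of that factor is $t(f_0+w_{i-1}g_i)$, with $f_0$ determined by $g_1,\dots,g_{i-1}$. By Lemma~\ref{multiplier-lemma}, its integral over $g_i$ is $\OO_h(1)$, uniformly in $\varphi$, $\theta$, and $g_1,\dots,g_{i-1}$. This proves \eqref{product-bound}.
\end{proof}

\subsection{Multilinear phases}
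The induction starts from the tuples $(1^d)=(1,\dots,1)$.

\begin{lemma}
\label{multilinear-lemma}
We have $\rho(\varnothing)\leqslant 2$, $\rho((1))\leqslant 2$, and $\rho((1^d))\leqslant 2^d-(d-2)$ for $d\geqslant 2$.
\end{lemma}

\begin{proof}
For the empty tuple, $T_{\varphi}$ is the Fourier transform of $\varphi$, and Plancherel's theorem applies. The same holds for $\bk=(1)$ after the injective, measure-preserving change of variables $(t,x)\mapsto(t,tx)$.

For $d\geqslant 2$, Lemma~\ref{broad-lemma} and Lemma~\ref{slicing-lemma} with $j=1$ give
\begin{equation}
\label{doubling}
\rho((1^d))\leqslant\max\big(2\rho((1^{d-1})),\,2^{d-1}+1\big).
\end{equation}
In particular $\rho((1,1))\leqslant 4$, as required.

For $d=3$ we can do better. Let $U,U'$ be separated cells. The product $T_UT_{U'}$ is the Fourier transform of the push-forward of the measure $\varphi(t,x)\varphi(t',x')\,dt\,dx\,dt'\,dx'$ on $\Z_p^{\times}\times U\times\Z_p^{\times}\times U'$ under
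\[ \Psi(t,x,t',x')=t\,a_1\otimes a_2\otimes a_3+t'\,b_1\otimes b_2\otimes b_3\in\Z_p^8, \]
where $a_l=(1,x_l)$ and $b_l=(1,x'_l)$. Since $x_l\neq x_l'$, the vectors $a_l,b_l$ form a basis of $\Q_p^2$, and their products form a basis of $\Q_p^8$. The derivatives of $\Psi$ in $t$ and $x$ span the same space as the four products with at most one factor $b_l$. The derivatives in $t'$ and $x'$ span the same space as the other four.

Thus $\Psi$ is a local analytic isomorphism on a compact set, and the push-forward has a density bounded uniformly in $\varphi$. Plancherel's theorem gives $\int|T_UT_{U'}|^2\,df\ll_h1$, so that $\rho^{\ast}((1^3))\leqslant 4$. By Lemma~\ref{broad-lemma}, $\rho((1^3))\leqslant 5$. Now \eqref{doubling} yields $\rho((1^d))\leqslant 5\cdot 2^{d-3}\leqslant 2^d-(d-2)$ for all $d\geqslant 3$.
\end{proof}

\subsection{The exponent at a fixed prime}
We now apply Lemma~\ref{slicing-lemma} once in each variable of maximal degree. Every slice but the last exceeds its share of $K$ by $1$. The residual polynomial has smaller maximal degree, and the saving it provides pays for all but one of these losses.

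\begin{proposition}
\label{local-prop}
Let $d\geqslant 1$, and let $\bk$ have positive entries with $k\geqslant 2$. Then $\rho(\bk)\leqslant K+1$. Consequently, for every prime $p$,
\[ \sum_{m\geqslant 0}A_{\sigma}(p^m)<\infty\qquad(\sigma>K+1). \]
\end{proposition}

\begin{proof}
The second claim follows from the first by Lemma~\ref{dilation-lemma}. For the first, we use induction on $k_1+\dots+k_d$. By Lemma~\ref{broad-lemma}, it suffices to show that $\rho^{\ast}(\bk)\leqslant K+1$.

If $d=1$, then Lemmata~\ref{slicing-lemma} and \ref{multilinear-lemma} and the inductive hypothesis give
\[ \rho^{\ast}((k))\leqslant\rho(\varnothing)+\rho((k-1))\leqslant 3+\tfrac12k(k-1)\leqslant K+1. \]

Let $d\geqslant 2$, and order the variables so that $k_1=\dots=k_j=k$ and $k_l<k$ for $l>j$. Write $M_i=M(\bk^{[i]})$ and $M'=M(\bk^{(j)})$. All tuples on the right-hand side of \eqref{slicing-bound} are nonempty, have positive entries, and have a smaller sum of entries than $\bk$. We bound their contributions in turn.

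For $i<j$, the largest entry of $\bk^{[i]}$ is $k$, so that
\[ \rho(\bk^{[i]})\leqslant\tfrac12kM_i+1. \]

The largest entry of $\bk^{[j]}$ is at most $k-1$. If it is $1$, Lemma~\ref{multilinear-lemma} gives $\rho(\bk^{[j]})\leqslant M_j$. Otherwise, the inductive hypothesis gives $\rho(\bk^{[j]})\leqslant\frac12(k-1)M_j+1$. As $M_j\geqslant 2$, in both cases
\[ \rho(\bk^{[j]})\leqslant\tfrac12kM_j. \]

Finally, $\bk^{(j)}$ has $d$ entries, the largest being $k-1$, and we claim that
\[ \rho(\bk^{(j)})\leqslant\tfrac12kM'-(d-2). \]
For $k=2$ this is Lemma~\ref{multilinear-lemma}. For $k\geqslant 3$ it follows from $\rho(\bk^{(j)})\leqslant\frac12(k-1)M'+1$, since $\frac12M'-1\geqslant 2^{d-1}-1\geqslant d-2$.

Adding these bounds and using \eqref{dimension-count}, we conclude that
\[ \rho^{\ast}(\bk)\leqslant\tfrac12kM+(j-1)-(d-2)\leqslant K+1.\qedhere \]
\end{proof}

\section{The uniformity argument}
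\label{uniformity-section}

Proposition~\ref{local-prop} gives no useful control of the dependence on $p$. We recover it for even moments, which count points on a fixed scheme. Deriving uniform point counts from bounds at fixed primes through a resolution of singularities is a method of Aizenbud and Avni~\cite{AA18}; see also \cite{CGH,Ngu}. We prove the version we need, which is simplified by the positivity of $A_{\sigma}$.

Throughout this section, $d\geqslant 2$ and $k\geqslant 2$. Let $2s_0$ be the even one of the two numbers $K+1$ and $K+2$, and let $n=2s_0d$. Let $\Phi:\mathbb{A}^n\to\mathbb{A}^N$ be the map whose components are the differences of the two sides of \eqref{system} with $s=s_0$. By \eqref{orthogonality},
\begin{equation}
\label{D-def}
D_m(p):=p^{mN}\vol\{z\in\Z_p^n:\Phi(z)\equiv 0\bmod p^m\}=\sum_{i=0}^mA_{2s_0}(p^i).
\end{equation}
In particular, $D_m(p)$ is nondecreasing in $m$. It is a sum of $p^{mN}$ terms $|S(f;p^m)|^{2s_0}$. H\"older's inequality and Proposition~\ref{local-prop}, with $\sigma$ slightly larger than $2s_0$, therefore give
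\begin{equation}
\label{D-fixed}
D_m(p)\ll_{p,\epsilon}p^{\epsilon m}.
\end{equation}
If $2s_0=K+2$, then Proposition~\ref{local-prop} shows directly that $D_m(p)$ is bounded in $m$ for each $p$.

\subsection{High prime powers}
Fix a log-principalization over $\Q$ of the ideal generated by the components of $\Phi$. The pull-back of this ideal defines a divisor $\sum_ia_iE_i$ with simple normal crossings, and the pull-back of the standard volume form has divisor $\sum_i(v_i-1)E_i$. For a set $J$ of indices, let $E_J^{\circ}$ consist of the points that lie on $E_i$ precisely for $i\in J$. It is empty or of dimension $n-|J|$.

Denef's formula~\cite{Den87}, extended to ideals by Veys and Z\'u\~niga-Galindo~\cite[Theorem 2.10]{VZG08}, states that for all sufficiently large $p$ and all $u>0$,
\[ \int_{\Z_p^n}\|\Phi(z)\|^u\,dz=\sum_Jc_J(p)\prod_{i\in J}\frac{p^{-a_iu-v_i}}{1-p^{-a_iu-v_i}},\qquad c_J(p)=\frac{(p-1)^{|J|}}{p^n}\,\#E_J^{\circ}(\F_p). \]
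Here $\|\cdot\|$ is the maximum norm, and $0\leqslant c_J(p)\ll 1$. Comparing coefficients of powers of $p^{-u}$, we obtain for $m\geqslant 1$
\begin{equation}
\label{D-formula}
D_m(p)=\sum_{J\neq\varnothing}c_J(p)\sum_{\substack{b\in\Z_{\geqslant 1}^J\\ \sum b_ia_i\geqslant m}}p^{-N(\sum b_ia_i-m)-\sum b_i\delta_i},\qquad\delta_i:=v_i-Na_i\in\Z.
\end{equation}

\begin{lemma}
\label{uniform-lemma}
For all sufficiently large $p$:
\begin{enumerate}
\item\label{u1} $D_m(p)\ll m^n$ for all $m\geqslant 1$;
\item\label{u2} if $2s_0=K+2$, then $\sum_{m\geqslant 2}A_{2s_0}(p^m)\ll p^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a number field over which every nonempty $E_J^{\circ}$ has a point, and a large prime $p_0$ that splits completely in it. Then \eqref{D-formula} holds at $p_0$, with $c_J(p_0)>0$ whenever $E_J^{\circ}\neq\varnothing$. Keeping a single term gives $D_{ba_i}(p_0)\geqslant c_{\{i\}}(p_0)p_0^{-b\delta_i}$ for every $b\geqslant 1$. By \eqref{D-fixed}, this forces $\delta_i\geqslant 0$ for every $i$.

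Only sets with $|J|\leqslant n$ contribute to \eqref{D-formula}. For each of them, at most $(m+l)^n$ vectors $b$ satisfy $\sum b_ia_i=m+l$. Hence
\[ D_m(p)\ll\sum_{l\geqslant 0}(m+l)^np^{-Nl}\ll m^n, \]
which is \eqref{u1}.

Now let $2s_0=K+2$, and call $i$ critical if $\delta_i=0$. Suppose that $E_i$ and $E_{i'}$ meet for two distinct critical indices. Then $E^{\circ}_{\{i,i'\}}\neq\varnothing$, since the crossings are normal. The number of positive solutions of $ba_i+b'a_{i'}=m$ is unbounded as $m$ varies, so $D_m(p_0)$ is unbounded, a contradiction.

Thus every $J$ contributing to \eqref{D-formula} contains at most one critical index. With the other entries of $b$ fixed, the sum of $p^{-N(\sum b_ia_i-m)}$ over the critical entry is at most $2$. Each noncritical index then contributes a factor $\sum_{b\geqslant 1}p^{-b\delta_i}\ll p^{-1}$. Consequently, uniformly in $m\geqslant 1$,
\[ D_m(p)=\sum_{\substack{i\text{ critical}\\ a_i\mid m}}c_{\{i\}}(p)+\OO(p^{-1}). \]
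For $m\equiv 1\pmod{\prod_ia_i}$, this gives $D_m(p)-D_1(p)\ll p^{-1}$. Letting $m\to\infty$ along this progression and using \eqref{D-def}, we obtain \eqref{u2}.
\end{proof}

\subsection{Prime moduli}
It remains to treat $m=1$. The argument depends on the parity of $K$.

\begin{lemma}
\label{prime-even-lemma}
If $2s_0=K+2$, then $A_{2s_0}(p)\ll p^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Let $X\subseteq\mathbb{A}^n_{\Z}$ be the scheme defined by $\Phi=0$, and put $\ell=n-N$, so that
\[ \#X(\F_p)=p^{\ell}D_1(p)=p^{\ell}\big(1+A_{2s_0}(p)\big). \]
By the Lang--Weil estimate~\cite{LW54}, a variety over $\Q$ of dimension $\ell'$ has $\gg p^{\ell'}$ points modulo infinitely many primes $p$. Lemma~\ref{uniform-lemma}\eqref{u1} thus shows that $\dim X_{\Q}\leqslant\ell$. So $X_{\Q}$ is a complete intersection of pure dimension $\ell$.

We first prove that $X_{\overline{\Q}}$ is irreducible. After finitely many primes are inverted, $X$ is the set-theoretic union of finitely many smooth locally closed subschemes. Hence, for large $p$, every $z\in X(\F_p)$ lifts to $X(\Z_p)$. If the Jacobian matrix of $\Phi$ has rank $\kappa(z)$ at $z$, then $z$ has exactly $p^{n-\kappa(z)}$ lifts to $X(\Z/p^2\Z)$. Therefore
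\[ A_{2s_0}(p^2)=D_2(p)-D_1(p)=p^{-\ell}\sum_{z\in X(\F_p)}\big(p^{N-\kappa(z)}-1\big). \]
By Lemma~\ref{uniform-lemma}\eqref{u2}, only $\OO(p^{\ell-2})$ points have $\kappa(z)<N$. So the singular locus of $X_{\Q}$ has codimension at least $2$, and $X_{\overline{\Q}}$ is normal by Serre's criterion. It is connected, being a cone, and hence irreducible. It follows that $X_{\overline{\F}_p}$ is irreducible of dimension $\ell$ for large $p$.

The Grothendieck--Lefschetz trace formula and Deligne's theorem on weights~\cite{Del80} now give, for all $r\geqslant 1$,
\begin{equation}
\label{trace}
\#X(\F_{p^r})=p^{r\ell}-\sum_j\omega_j^r+\OO\big(p^{r(\ell-1)}\big).
\end{equation}
Here the $\omega_j$ are the Frobenius eigenvalues on $H_c^{2\ell-1}$ of absolute value exactly $p^{\ell-1/2}$. The implied constant is the sum of the compactly supported Betti numbers, which is bounded independently of $p$~\cite{Kat01}.

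On the other hand, $X(\F_{p^r})$ consists of the pairs of points of $\F_{p^r}^{n/2}$ with the same image under a map to $\F_{p^r}^N$. The Cauchy--Schwarz inequality thus gives $\#X(\F_{p^r})\geqslant p^{r\ell}$. By Dirichlet's approximation theorem, there are arbitrarily large $r$ with $\operatorname{Re}\omega_j^r\geqslant\frac12|\omega_j|^r$ for all $j$. These facts are compatible with \eqref{trace} only if there are no $\omega_j$. The lemma follows from \eqref{trace} with $r=1$.
\end{proof}

\begin{lemma}
\label{prime-odd-lemma}
If $2s_0=K+1$ and $\sigma>K+2$, then $A_{\sigma}(p)\ll p^{-3/2}$.
\end{lemma}

\begin{proof}
We may again assume that $p$ is large. If $k\geqslant 4$, then $\sigma>2M+2$, and Lemma~\ref{pointwise-lemma}\eqref{pw2} gives $A_{\sigma}(p)\ll p^{M-1-\sigma/2}\leqslant p^{-2}$. The case $k=3$ does not occur, because then $4\mid M$ and $K$ is even. If $k=2$, then $K=M$ is odd, which forces $\bk=(2,\dots,2)$ and $K=3^d$.

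In this last case, let $f\in V_{\bk}^0(\F_p)$ be nonzero. After relabeling the variables, we may assume that $x_1$ occurs in $f$. Write $f=Ax_1^2+Bx_1+C$, where $A,B,C$ are polynomials in $x'=(x_2,\dots,x_d)$. If $A=0$, then $B\neq 0$, and summing over $x_1$ gives $S(f;p)\ll p^{-1}$. If $A\neq 0$, then evaluating the Gauss sum in $x_1$ gives
\[ |S(f;p)|\leqslant p^{1/2-d}\bigg|\sum_{A(x')\neq 0}\Big(\frac{A(x')}p\Big)e\Big(\frac{R(x')}p\Big)\bigg|+\OO(p^{-1}),\qquad R=C-\frac{B^2}{4A}. \]
Suppose that the rational function $R$ is nonconstant. Then some $\partial R/\partial x_l$ is nonzero, and $R$ is defined and nonconstant on all but a proportion $\OO(1/p)$ of the lines parallel to the $l$th axis. On each such line the sum is $\OO(p^{1/2})$, by Weil's bound for mixed character sums with a nonconstant rational phase of bounded degree (see \cite{CM00}). Again $S(f;p)\ll p^{-1}$. The polynomials considered so far contribute $\OO(p^{M-1-\sigma})=\OO(p^{-3})$ to $A_{\sigma}(p)$.

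Suppose finally that $R=c$ is constant. Then $4A(f-c)=(2Ax_1+B)^2$. By unique factorization, $f-c=gw^2$, where $w$ has degree $1$ in $x_1$. Since $f$ has degree at most $2$ in each variable, $w$ is multilinear in some $j\geqslant 1$ variables, and $g$ involves only the other $d-j$ variables. For each $j$ there are $\OO(p^{2^j+3^{d-j}-1})$ such $f$. For $d\geqslant 2$ and $1\leqslant j\leqslant d$ we have
\[ 2^j+3^{d-j}\leqslant\tfrac12(3^d+1); \]
by convexity in $j$, it is enough to check this at $j=1$ and $j=d$. By Lemma~\ref{pointwise-lemma}\eqref{pw2}, these $f$ contribute $\OO(p^{(3^d-1)/2-\sigma/2})=\OO(p^{-3/2})$.
\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}
\label{proof-section}

We now combine the estimates of section~\ref{uniformity-section} with the pointwise bounds of Lemma~\ref{pointwise-lemma}, which let us pass from the even exponent $2s_0$ to any real $\sigma>K+2$. The matching lower bound is supplied by Example~\ref{slab-example} below.

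\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $\sigma=K+2+\eta$ with $\eta>0$. By Proposition~\ref{local-prop}, the inner sum in \eqref{euler} converges for every $p$. We may therefore restrict attention to large primes.

If $K$ is even, then $\sigma=2s_0+\eta$. Lemma~\ref{pointwise-lemma}\eqref{pw1} gives $S(f;p^m)\ll p^{-1/k}$ for all $m\geqslant 1$ and all primitive $f$. By Lemmata~\ref{uniform-lemma}\eqref{u2} and \ref{prime-even-lemma},
\[ \sum_{m\geqslant 1}A_{\sigma}(p^m)\ll p^{-\eta/k}\sum_{m\geqslant 1}A_{2s_0}(p^m)\ll p^{-1-\eta/k}. \]

If $K$ is odd, then $\sigma=2s_0+1+\eta$. For $m\geqslant 2$, we bound one factor $|S(f;p^m)|$ by Lemma~\ref{pointwise-lemma}\eqref{pw3} and a factor $|S(f;p^m)|^{\eta}$ by Lemma~\ref{pointwise-lemma}\eqref{pw1}. Together with Lemmata~\ref{uniform-lemma}\eqref{u1} and \ref{prime-odd-lemma}, this gives
\[ \sum_{m\geqslant 1}A_{\sigma}(p^m)\ll p^{-3/2}+p^{-1}\sum_{m\geqslant 2}m^n\big(m^{d-1}p^{-m/k}\big)^{\eta}\ll p^{-3/2}+p^{-1-\eta/k}. \]
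In both cases \eqref{euler} holds, and $\mathfrak{S}_{\bk}(\sigma)$ converges.

Conversely, \eqref{lower-bound} with $j=1$ gives $A_{K+2}(p^k)\geqslant 1/(2p)$ for every prime $p\nmid k$. So $\mathfrak{S}_{\bk}(K+2)$ diverges. Since $|S(f;q)|\leqslant 1$, the series also diverges for every smaller $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-corollary}]
By \eqref{orthogonality}, the supremum over $q$ of $J_s(q)/q^{2sd-N}$ equals $\mathfrak{S}_{\bk}(2s)$. This proves the first claim.

If $2s\geqslant K+1$, then $s\geqslant s_0$, and so $J_s(q)/q^{2sd-N}\leqslant\prod_{p^m\|q}D_m(p)$. This is $\OO_{\epsilon}(q^{\epsilon})$, by Lemma~\ref{uniform-lemma}\eqref{u1} at the large primes and \eqref{D-fixed} at the finitely many others. If $2s\leqslant K$, then \eqref{lower-bound} gives $J_s(q)\geqslant\frac12q^{2sd-N+1/k}$ for $q=p^{jk}$ with $p\nmid k$. This proves the second claim.
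\end{proof}

\begin{example}
\label{slab-example}
Let $k\geqslant 2$, $p\nmid k$, $j\geqslant 1$, and $\sigma\geqslant 1$. We show that
\begin{equation}
\label{lower-bound}
A_{\sigma}(p^{jk})\geqslant\tfrac12p^{j(K+1-\sigma)}.
\end{equation}
Order the variables so that $k_1=k$. Put $q=p^{jk}$, $\bk'=(k_2,\dots,k_d)$, and $M'=M/(k+1)$. Consider the polynomials
\[ f(x)=\sum_{i=1}^kp^{j(k-i)}(x_1-\theta)^ig_i(x_2,\dots,x_d)\in V_{\bk}(\Z/q\Z), \]
where $0\leqslant\theta<p^j$, $g_i\in V_{\bk'}(\Z/p^{ij}\Z)$, and $g_k\not\equiv 0\pmod p$. Since $\frac12k(k+1)M'=K$, the number of choices of $(\theta,g_1,\dots,g_k)$ is
\[ p^{j(K+1)}\big(1-p^{-M'}\big)\geqslant\tfrac12p^{j(K+1)}. \]

The coefficient of $x_1^k$ in $f$ is $g_k$, and the coefficient of $x_1^{k-1}$ is congruent to $-k\theta g_k$ modulo $p^j$. Hence $f-f(0)$ is primitive and determines $\theta$. Its expansion in powers of $x_1-\theta$ then determines every $g_i$. Distinct choices thus give distinct terms of $A_{\sigma}(q)$, and removing the constant term does not change $|S(f;q)|$.

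Fix all the data except the constant term of $g_1$, and average $S(f;q)$ over that term. This restricts the summation in \eqref{S-def} to $x_1\equiv\theta\pmod{p^j}$, where $f(x)\equiv 0\pmod q$. The average of $S(f;q)$ is therefore exactly $p^{-j}$. By H\"older's inequality, the average of $|S(f;q)|^{\sigma}$ is at least $p^{-j\sigma}$, and \eqref{lower-bound} follows.
\end{example}

\begin{thebibliography}{BGZZ21}

\bibitem[AA18]{AA18}
A.~Aizenbud and N.~Avni, \emph{Counting points of schemes over finite rings and counting representations of arithmetic lattices}, Duke Math. J. \textbf{167} (2018), 2721--2743.

\bibitem[AC18]{AC18}
L.~G. Arkhipova and V.~N. Chubarikov, \emph{Convergence exponent of a singular series for a multi-dimensional problem}, Moscow Univ. Math. Bull. \textbf{73} (2018), no.~5, 207--209.

\bibitem[AC19]{AC19}
L.~G. Arkhipova and V.~N. Chubarikov, \emph{On the exponents of the convergence of singular integrals and singular series of a multivariate problem}, Chebyshevskii Sb. \textbf{20} (2019), no.~4, 46--57.

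\bibitem[ACK04]{ACK04}
G.~I. Arkhipov, V.~N. Chubarikov, and A.~A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, De Gruyter Expositions in Mathematics, vol.~39, Walter de Gruyter, Berlin, 2004.

\bibitem[AKC79]{AKC79}
G.~I. Arkhipov, A.~A. Karatsuba, and V.~N. Chubarikov, \emph{The index of convergence of the singular integral in Tarry's problem}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), no.~2, 268--272.

\bibitem[BG11]{BG11}
J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem[BGZZ21]{BGZZ}
S.~Basu, S.~Guo, R.~Zhang, and P.~Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem[CGH21]{CGH}
R.~Cluckers, I.~Glazer, and Y.~I. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms: estimates on the number of $\Z/p^k\Z$-points}, arXiv:2103.00282.

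\bibitem[Cha03]{Cha03}
M.~A. Chakhkiev, \emph{On the convergence exponent of the singular integral in the multi-dimensional analogue of Tarry's problem}, Izv. Math. \textbf{67} (2003), no.~2, 405--418.

\bibitem[Chu76]{Chu76}
V.~N. Chubarikov, \emph{Multiple rational trigonometric sums and multiple integrals}, Mat. Zametki \textbf{20} (1976), no.~1, 61--68.

\bibitem[Clu04]{Clu04}
R.~Cluckers, \emph{Analytic $p$-adic cell decomposition and integrals}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1489--1499.

\bibitem[CM00]{CM00}
F.~N. Castro and C.~J. Moreno, \emph{Mixed exponential sums over finite fields}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2529--2537.

\bibitem[Del80]{Del80}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

\bibitem[Den85]{Den85}
J.~Denef, \emph{On the evaluation of certain $p$-adic integrals}, S\'eminaire de th\'eorie des nombres, Paris 1983--84, Progr. Math., vol.~59, Birkh\"auser, 1985, pp.~25--47.

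\bibitem[Den86]{Den86}
J.~Denef, \emph{$p$-adic semi-algebraic sets and cell decomposition}, J. Reine Angew. Math. \textbf{369} (1986), 154--166.

\bibitem[Den87]{Den87}
J.~Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. \textbf{109} (1987), 991--1008.

\bibitem[GZK20]{GZK20}
S.~Guo and P.~Zorin-Kranich, \emph{Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. \textbf{360} (2020), 106889.

\bibitem[Hir85]{Hir85}
A.~Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem[Hua52]{Hua52}
L.-K. Hua, \emph{On the number of solutions of Tarry's problem}, Acta Sci. Sinica \textbf{1} (1952), 1--76.

\bibitem[Ikr97]{Ikr97}
I.~A. Ikromov, \emph{On the convergence exponent of trigonometric integrals}, Tr. Mat. Inst. Steklova \textbf{218} (1997), 179--189.

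\bibitem[Kat01]{Kat01}
N.~M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem[LW54]{LW54}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Ngu23]{Ngu}
K.~H. Nguyen, \emph{Exponential sums and motivic oscillation index of arbitrary ideals and their applications}, arXiv:2305.19732.

\bibitem[VZG08]{VZG08}
W.~Veys and W.~A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2205--2227.

\end{thebibliography}

\end{document}
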